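\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\h}{\mathbf h}
\newcommand{\rot}{\nabla\times}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hc}{H(\mathrm{curl},\Omega)}

\begin{document}

\title{On a short proof of the time domain enclosure theorem for an obstacle with the Leontovich boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ikehata showed that the electric fields of two current sources, recorded for a finite time on the ball which carries the sources, determine the distance to an obstacle with the Leontovich boundary condition. They also reveal whether its admittance lies above or below that of the surrounding medium. A short proof of this theorem is given. A resolvent bound removes the finite observation time at the outset. One inequality, which expresses the dissipativity of the boundary condition, then bounds the indicator function from both sides, and the sign is read off from the Poynting vector of the incident field. No boundary regularity of the solution is needed. The same argument shows that one source, of any direction, is enough.

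\noindent AMS: 35R30, 35L50, 35Q61, 78A46
\end{abstract}

\section{Introduction}

This paper concerns the detection of an absorbing obstacle by an electromagnetic wave which is observed for a finite time. Our purpose is to give a simple proof of the main result of Ikehata \cite{IL}, whose setting we now recall.

The obstacle $D\subset\R^3$ is a nonempty bounded open set with $C^2$ boundary and connected exterior $\Omega=\R^3\setminus\overline D$. The unit normal $\nu$ on $\partial D$ points into $\Omega$, and $X_{\tan}=\nu\times(X\times\nu)$. The permittivity $\epsilon$ and the permeability $\mu$ are positive constants, and the admittance $\lambda\in C^1(\partial D)$ is nonnegative. For $0<T<\infty$ the fields obey
\begin{equation}\label{maxwell}
\left\{
\begin{array}{ll}
\epsilon\,\partial_tE-\rot H=J,\quad \mu\,\partial_tH+\rot E=0 &\text{in }\Omega\times\,]0,T[,\\[1mm]
E=H=0 &\text{at }t=0,
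\end{array}\right.
\end{equation}
and the Leontovich condition
\begin{equation}\label{bc}
\nu\times H=\lambda E_{\tan}\quad\text{on }\partial D.
\end{equation}
The current is $J(x,t)=f(t)\chi_B(x)a$. Here $a$ is a unit vector, $f\in C^1[0,T]$, $f(0)=0$, and $B$ is an open ball with center $p$ and radius $\eta$ such that $\overline B\subset\Omega$.

As in \cite{IL}, the direct problem is solved by a contraction semigroup, with \eqref{bc} understood in the sense of traces. Precisely, let $\Hc$ be the space of real $L^2$ vector fields with curl in $L^2$, and put
\[
\begin{gathered}
A(X,Y)=(\epsilon^{-1}\rot Y,\,-\mu^{-1}\rot X),\\
\mathcal D(A)=\{(X,Y)\in\Hc^2:\ \nu\times Y=\lambda X_{\tan}\ \text{in }H^{-1/2}(\partial D)^3\}.
\end{gathered}
\]
Then $A$ generates a semigroup of contractions for the energy $\int_\Omega(\epsilon|X|^2+\mu|Y|^2)dx$. The pair $(E,H)$ is the unique solution in $C^1([0,T];L^2(\Omega)^6)$ with values in $\mathcal D(A)$. In \cite{IL} this solvability is part of the formulation. For completeness we verify it in the Appendix.

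\medskip
\noindent{\bf Problem.} From $E$ on $B\times\,]0,T[$, find $\dist(D,B)$ and compare $\lambda$ with $\lambda_0=\sqrt{\epsilon/\mu}$.

\subsection{The statement of the results}

Write $(E_0,H_0)$ for the solution of \eqref{maxwell} with $\Omega$ replaced by $\R^3$. For $\tau>0$ set
\[
W_e=\int_0^Te^{-\tau t}E\,dt,\qquad V_e=\int_0^Te^{-\tau t}E_0\,dt,\qquad
\tilde f(\tau)=\int_0^Te^{-\tau t}f(t)\,dt.
\]
The indicator function of \cite{IL} is
\begin{equation}\label{ind}
I_a(\tau,T)=-\frac{\tau}{\epsilon}\tilde f(\tau)\int_Ba\cdot(W_e-V_e)\,dx.
\end{equation}
The two cases to be distinguished are the following, where $C$ and $C'$ are positive constants:

\medskip
(A.I)\quad $\lambda\ge\lambda_0+C$ on $\partial D$;

(A.II)\quad $C'\le\lambda\le\lambda_0-C$ on $\partial D$.

\medskip\noindent
The arXiv text of \cite{IL} prints $\lambda_0+C$ in (A.II). This is a misprint, since (A.I) would then imply (A.II). The proof there and the restatement in \cite{IA} both use $\lambda_0-C$.

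\begin{theorem}[Ikehata \cite{IL}]\label{T1}
Suppose that the unit vectors $a_1,a_2$ are linearly independent and that
\begin{equation}\label{gamma}
\liminf_{\tau\to\infty}\tau^\gamma|\tilde f(\tau)|>0\quad\text{for some }\gamma\in\R.
\end{equation}
Put $I=I_{a_1}+I_{a_2}$ and $T_0=2\sqrt{\mu\epsilon}\,\dist(D,B)$. Then, as $\tau\to\infty$:

{\rm (i)} $e^{\tau T}I(\tau,T)\to0$ if $T\le T_0$;

{\rm (ii)} $e^{\tau T}I(\tau,T)\to\infty$ if $T>T_0$ and {\rm (A.I)} holds;

{\rm (iii)} $e^{\tau T}I(\tau,T)\to-\infty$ if $T>T_0$ and {\rm (A.II)} holds.

\noindent In cases {\rm (ii)} and {\rm (iii)} one also has
\begin{equation}\label{log}
\lim_{\tau\to\infty}\frac1\tau\log|I(\tau,T)|=-T_0.
\end{equation}
\end{theorem}

There is a variant which does not involve $E_0$. Let $V_e^0\in H(\mathrm{curl},\R^3)$ be the weak solution of
\[
\frac1{\mu\epsilon}\rot\rot V+\tau^2V=\frac\tau\epsilon\tilde f(\tau)\chi_Ba,
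\]
and define $\tilde I_a$ by \eqref{ind} with $V_e^0$ in place of $V_e$.

\begin{theorem}[Ikehata \cite{IL}]\label{T2}
Theorem \ref{T1} also holds for $I=\tilde I_{a_1}+\tilde I_{a_2}$.
\end{theorem}

These theorems have predecessors in \cite{IS}, for the scalar wave equation, and in \cite{IP}, for a perfect conductor. The proof in \cite{IL} has four main steps. It derives a representation formula from the second order equations, carrying the terms at $t=T$ throughout. It estimates the energy of the reflected field. It expands two surface integrands in full. Finally it applies a quantitative lower bound for surface integrals from \cite{IS}.

The closest later work known to us is \cite{IA}. There the leading term of the indicator function is found when $\partial D$ is $C^4$ and the points nearest to $p$ are nondegenerate. That paper quotes the representation formula from \cite{IL}. It also makes explicit the hypothesis that the transformed fields are $H^1$ up to $\partial D$, and expresses the belief that this hypothesis can be removed.

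Our proof needs neither the representation formula nor that hypothesis. Everything it uses about the reflected field is contained in the reciprocity identity \eqref{rec} and the inequality \eqref{key}. The surface integrals are handled by compactness alone. We do not divide by $\lambda$ in proving (i), so $\lambda$ may vanish there.

Several ingredients are due to Ikehata, although we assume none of his results. The bounds in Lemma \ref{L1} are stationary forms of those in \cite[Lemmas 2.1 and 4.1]{IL}; what is new is their derivation. The incident field was computed by the mean value theorem in \cite{IP}, and its leading term is evaluated at the nearest points in \cite[Section 2]{IA}.

The paper is arranged as follows. Section 2 reduces both theorems to three lemmas on a stationary problem, and Sections 3 and 4 prove these lemmas. Section 5 contains an extension to one source and some concluding remarks.

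\section{Proof of Theorems 1.1 and 1.2}

We may assume $\epsilon=\mu=1$. Indeed, this case is reached by replacing
\[
(t,\ T,\ \tau,\ E,\ \lambda)\quad\text{with}\quad
(t/\sqrt{\mu\epsilon},\ T/\sqrt{\mu\epsilon},\ \sqrt{\mu\epsilon}\,\tau,\ \lambda_0E,\ \lambda/\lambda_0),
\]
which preserves $\tau T$ and multiplies $I_a$ and $\tilde I_a$ by $\epsilon/\mu$. Put $d=\dist(D,B)$. From now on $\tau\ge1$, and $c,C$ denote positive constants independent of $\tau$.

Let $A_0$ be the Maxwell operator on $\R^3$, which is skew-adjoint. Define
\[
(\e,\h)=(\tau-A)^{-1}(\chi_Ba,0),\qquad(\e_0,\h_0)=(\tau-A_0)^{-1}(\chi_Ba,0),
\]
and
\[
S_a(\tau)=\int_Ba\cdot(\e_0-\e)\,dx.
\]
Eliminating $\h_0$ shows that $V_e^0=\tilde f\e_0$. For $U=(E,H)$, integration by parts in $t$ gives
\[
(\tau-A)\int_0^Te^{-\tau t}U(t)\,dt=\tilde f(\tau)(\chi_Ba,0)-e^{-\tau T}U(T).
\]
Since $\|(\tau-A)^{-1}\|\le\tau^{-1}$, we obtain $\|W_e-\tilde f\e\|_{L^2}=O(\tau^{-1}e^{-\tau T})$. The same argument with $A_0$ gives this bound for $V_e-\tilde f\e_0$. Moreover $|f(t)|\le Ct$, so $\tilde f(\tau)=O(\tau^{-2})$. Hence
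\begin{equation}\label{red}
I_a(\tau,T)=\tau\tilde f(\tau)^2S_a(\tau)+O(\tau^{-2}e^{-\tau T}),\quad\text{and likewise for }\tilde I_a.
\end{equation}

The fields $\e_0,\h_0$ are smooth outside $\overline B$ (see Subsection 4.1). On $\partial D$ we therefore have the $C^1$ tangential fields
\[
u=(\e_0)_{\tan},\qquad v=\nu\times\h_0.
\]

\begin{lemma}\label{L1}
We have
\[
S_a\le S_a^+:=\int_{\partial D}(\lambda|u|^2-u\cdot v)\,d\sigma.
\]
If $\lambda>0$ on $\partial D$, then also
\[
S_a\ge S_a^-:=\int_{\partial D}(u\cdot v-\lambda^{-1}|v|^2)\,d\sigma.
\]
\end{lemma}

\begin{lemma}\label{L2}
For every $\delta>0$ the following holds as $\tau\to\infty$.

{\rm (i)} Under {\rm (A.I)}, $e^{2\tau(d+\delta)}(S^-_{a_1}+S^-_{a_2})\to\infty$.

{\rm (ii)} Under {\rm (A.II)}, $e^{2\tau(d+\delta)}(S^+_{a_1}+S^+_{a_2})\to-\infty$.
\end{lemma}

\begin{lemma}\label{L3}
For any $\lambda\ge0$ we have $S_a(\tau)=O(\tau e^{-2\tau d})$.
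\end{lemma}

If $T\le2d$, then \eqref{red} and Lemma \ref{L3} give $e^{\tau T}I=O(\tau^{-2})$. This proves (i).

Let $T>2d$. The three lemmas show that $S_{a_1}+S_{a_2}=\pm e^{-2\tau d+o(\tau)}$, with the upper sign under (A.I) and the lower sign under (A.II). By \eqref{gamma} and $\tilde f=O(\tau^{-2})$, we have $\tau\tilde f^2=e^{o(\tau)}$. The remainder in \eqref{red} is thus exponentially smaller than the main term, and
\[
I(\tau,T)=\pm e^{-2\tau d+o(\tau)}.
\]
This gives (ii), (iii) and \eqref{log} for both indicator functions. It remains to prove the lemmas.

\section{Proof of Lemma 2.1}

\subsection{Preliminaries}

For $X,Y\in\Hc$ put
\[
[X,Y]=\int_\Omega(Y\cdot\rot X-X\cdot\rot Y)\,dx.
\]
We use the standard trace theorem \cite[Chapter 3]{M}. The maps $X\mapsto\nu\times X$ and $X\mapsto X_{\tan}$ are bounded from $\Hc$ to $H^{-1/2}(\partial D)^3$, and Green's formula
\begin{equation}\label{green}
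[X,Y]=\langle X_{\tan},\nu\times Y\rangle
\end{equation}
holds when one of the two fields is $C^1$ in a neighbourhood of $\partial D$. Here $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\partial D)^3$, extended by duality.

The $L^2$ inner product of $A(X,Y)$ with $(X,Y)$ equals $-[X,Y]$. So the dissipativity of $A$ reads
\begin{equation}\label{diss}
[X,Y]\ge0\quad\text{for all }(X,Y)\in\mathcal D(A).
\end{equation}

Write $w=\e_{\tan}$, so that $\nu\times\h=\lambda w$. In $\Omega$ both $(\e,\h)$ and $(\e_0,\h_0)$ satisfy
\begin{equation}\label{stat}
\rot\e=-\tau\h,\qquad\rot\h=\tau\e-\chi_Ba.
\end{equation}
When we insert these equations into $[\e_0,\h]-[\e,\h_0]$, only the source terms survive. By \eqref{green} this gives the Lorentz reciprocity identity
\begin{equation}\label{rec}
S_a=[\e_0,\h]-[\e,\h_0]=\langle w,\lambda u-v\rangle.
\end{equation}

\subsection{The basic inequality}

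Let $N^2=\int_\Omega(|\e-\e_0|^2+|\h-\h_0|^2)\,dx$ with $N\ge0$. By \eqref{stat} and \eqref{green},
\[
-\tau N^2=[\e-\e_0,\h-\h_0]=[\e,\h]-\langle w,\lambda u+v\rangle+\langle u,v\rangle.
\]
Now let $\phi$ be any $C^1$ tangential field on $\partial D$. Extend $\phi$ and $\lambda\phi\times\nu$ to compactly supported $C^1$ fields $\e_1$ and $\h_1$ on $\R^3$. Then $\nu\times\h_1=\lambda\phi$, so $(\e_1,\h_1)\in\mathcal D(A)$. By \eqref{diss},
\[
0\le[\e-\e_1,\h-\h_1]=[\e,\h]-\langle w,2\lambda\phi\rangle+\langle\phi,\lambda\phi\rangle.
\]
Subtracting the first relation from the second cancels $[\e,\h]$ and leaves
\begin{equation}\label{key}
\tau N^2\le\langle w,\lambda u+v-2\lambda\phi\rangle+\langle\phi,\lambda\phi\rangle-\langle u,v\rangle.
\end{equation}
In view of \eqref{rec}, the choice $\phi=u$ gives
\begin{equation}\label{up}
\tau N^2\le S_a^+-S_a.
\end{equation}
If $\lambda>0$, the choice $\phi=v/\lambda$ gives $\tau N^2\le S_a-S_a^-$. This proves Lemma \ref{L1}. \qed

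\begin{remark}
The two choices of $\phi$ have a geometric meaning. If $\lambda>0$ and $w\in L^2$, the first relation of this subsection gives $\int_{\partial D}\lambda(w-u)\cdot(w-v/\lambda)\,d\sigma\le0$. Thus $w$ lies in the ball of $L^2(\lambda\,d\sigma)$ which has the segment from $v/\lambda$ to $u$ as a diameter. On this ball the functional \eqref{rec} takes its extreme values at the ends of that diameter. Bounds of this kind go back to the hypercircle method of Prager and Synge \cite{PS}.
\end{remark}

\section{Proof of Lemmas 2.2 and 2.3}

\subsection{The incident field}

The function
\[
\psi(x)=\int_B\frac{e^{-\tau|x-y|}}{4\pi|x-y|}\,dy
\]
belongs to $H^2(\R^3)$ and solves $(\tau^2-\Delta)\psi=\chi_B$. Substitution in the system \eqref{stat} on $\R^3$ shows that
\begin{equation}\label{free}
\e_0=\tau\psi\,a-\tau^{-1}\nabla(a\cdot\nabla\psi),\qquad\h_0=a\times\nabla\psi.
\end{equation}
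Put $r=|x-p|$ and $\omega=(x-p)/r$. The mean of a solution of $\Delta\varphi=\tau^2\varphi$ over a sphere of radius $s$ is $\sinh(\tau s)/(\tau s)$ times its value at the center. Hence
\begin{equation}\label{psi}
\psi=\frac{\tau\eta\cosh\tau\eta-\sinh\tau\eta}{\tau^3}\,\frac{e^{-\tau r}}r\qquad(r>\eta).
\end{equation}
Thus $k=\tau\psi$ satisfies
\begin{equation}\label{k}
c\,\tau^{-1}e^{-\tau(r-\eta)}\le k\le C\tau^{-1}e^{-\tau(r-\eta)}\quad\text{on }\partial D.
\end{equation}
Note that $\min_{\partial D}(r-\eta)=d$.

Uniformly on $\partial D$ we have $\nabla\psi=-k(\omega+O(\tau^{-1}))$ and $\nabla^2\psi=\tau k(\omega\otimes\omega+O(\tau^{-1}))$. With $b=a-(a\cdot\omega)\omega$, this gives
\begin{equation}\label{plane}
\e_0=k\bigl(b+O(\tau^{-1})\bigr),\qquad\h_0=k\bigl(\omega\times b+O(\tau^{-1})\bigr).
\end{equation}
Since $u\cdot v=-\nu\cdot(\e_0\times\h_0)$ and $b\times(\omega\times b)=|b|^2\omega$, we conclude that
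\begin{equation}\label{quad}
u\cdot v=k^2\bigl(-(\nu\cdot\omega)|b|^2+O(\tau^{-1})\bigr),\qquad
|u|^2,\ |v|^2\le k^2\bigl(|b|^2+O(\tau^{-1})\bigr).
\end{equation}

\subsection{Proof of Lemma 2.2}

We treat the two cases together. Put
\[
\begin{array}{lll}
Q=S^-_{a_1}+S^-_{a_2},&F=-\nu\cdot\omega-\lambda^{-1}&\text{under (A.I)},\\[1mm]
Q=-S^+_{a_1}-S^+_{a_2},&F=-\nu\cdot\omega-\lambda&\text{under (A.II)}.
\end{array}
\]
As $|b|=|\omega\times a|$, it follows from \eqref{quad} that
\begin{equation}\label{Q}
Q\ge\int_{\partial D}k^2\,(mF-C\tau^{-1})\,d\sigma,\qquad m=|\omega\times a_1|^2+|\omega\times a_2|^2.
\end{equation}
Here $m>0$, because $\omega$ cannot be parallel to both $a_1$ and $a_2$. At a point of $\partial D$ nearest to $p$ we have $\nu=-\omega$, and therefore $F>0$ there.

For $s>0$ let $\Gamma_s=\{x\in\partial D:r-\eta<d+s\}$. This set is nonempty and relatively open, so it has positive area. By continuity and compactness we can fix $s\in\,]0,\delta[$ such that $mF$ has a positive lower bound on $\Gamma_{2s}$. For large $\tau$ we then have $mF-C\tau^{-1}\ge c$ on $\Gamma_{2s}$. In \eqref{Q} we keep the integral over $\Gamma_s$, drop that over $\Gamma_{2s}\setminus\Gamma_s$, and bound the rest in absolute value. By \eqref{k},
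\[
Q\ge c\,\tau^{-2}e^{-2\tau(d+s)}-C\tau^{-2}e^{-2\tau(d+2s)}.
\]
Since $0<s<\delta$, we get $e^{2\tau(d+\delta)}Q\to\infty$. \qed

\subsection{Proof of Lemma 2.3}

By \eqref{psi}, the derivatives of $\psi$ of order $n\le3$ are $O(\tau^{n-2}e^{-\tau d})$ on $\partial D$. By \eqref{free}, $u$ and $v$ are therefore $O(e^{-\tau d})$ in $C^1(\partial D)$, and so in $H^{1/2}(\partial D)$. In particular $S_a^+=O(e^{-2\tau d})$.

By \eqref{stat}, the norm of $\e_0-\e$ in $\Hc$ is at most $\tau N$. Hence \eqref{up}, \eqref{rec} and the trace theorem give
\[
\tau N^2\le S_a^+-S_a=\langle u-w,\lambda u-v\rangle\le C\tau Ne^{-\tau d}.
\]
It follows that $N\le Ce^{-\tau d}$, and then that $0\le S_a^+-S_a\le C\tau e^{-2\tau d}$. \qed

\medskip
The proof of Theorems \ref{T1} and \ref{T2} is complete.

\section{Conclusions and further problems}

The theorem rests on three facts: reciprocity, dissipativity, and the plane wave form \eqref{plane} of the incident field. The proof shows that, for positive $\lambda$, the inequality $\lambda>\lambda_0$ or $\lambda<\lambda_0$ is needed only at the points of $\partial D$ nearest to $p$.

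In \cite[Section 5]{IL} it is expected to be difficult to work with one source of unrestricted direction. For penetrable obstacles this is done in \cite{IT} under curvature conditions. Here a closer look at the error terms is enough.

\begin{proposition}
Theorems \ref{T1} and \ref{T2} remain true for $I=I_a$ and $I=\tilde I_a$, where $a$ is any unit vector.
\end{proposition}

\begin{proof}
Two directions were used only in Lemma \ref{L2}. It therefore suffices to show that $\pm S_a\ge c\,\tau^{-4}e^{-2\tau d}$ for large $\tau$, with the signs as in Section 2. By \eqref{plane}, the errors in \eqref{quad} are in fact $O(\tau^{-1}|b|+\tau^{-2})$. So Lemma \ref{L1} gives
\[
\pm S_a\ge\int_{\partial D}k^2\bigl(F|b|^2-C\tau^{-1}|b|-C\tau^{-2}\bigr)d\sigma.
\]
Fix $s$ and $c$ with $F\ge2c$ on $\Gamma_s$. For suitable constants $C_1,C_2$, the bracket is at least $c|b|^2$ on the part of $\Gamma_s$ where $|b|\ge C_1/\tau$, and at least $c|b|^2-C_2\tau^{-2}$ on the remaining part. As $\tau\to\infty$ this remaining part decreases to a subset of the line $p+\R a$, so its area tends to $0$. By \eqref{k},
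\[
\pm\tau^2e^{2\tau d}S_a\ge c\int_{\Gamma_{1/\tau}}|\omega\times a|^2d\sigma-o(\tau^{-2}).
\]
Near a nearest point, $\partial D$ is a radial graph $r=\rho(\omega)$, where $\rho$ is $C^2$ and has a minimum at that point. Hence $\Gamma_{1/\tau}$ contains the graph over a spherical cap of radius $\theta=c\,\tau^{-1/2}$, and $d\sigma\ge\eta^2d\omega$ there. The area of the cap is asymptotic to $\pi\theta^2$, while that of $\{\omega:|\omega\times a|<\theta/2\}$ is asymptotic to $\pi\theta^2/2$. So the last integral is at least a positive multiple of $\theta^4$, that is, of $\tau^{-2}$.
\end{proof}

Our argument does not decide the sign when $\lambda-\lambda_0$ vanishes at a nearest point, or takes both signs on the set of nearest points. It would be interesting to treat these cases for $C^2$ surfaces, and to obtain the leading term found in \cite{IA} by an equally short argument.

\appendix
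\section{Appendix: the direct problem}

We verify the generation property recalled in Section 1, with $\epsilon=\mu=1$. The method is the classical one for dissipative boundary conditions \cite{F,LP,R}. The domain of $A$ is dense. By the Lumer--Phillips theorem \cite{Y}, it is enough to prove \eqref{diss} and that $1-A$ is onto.

\medskip
\noindent{\it Dissipativity.} Take a finite smooth partition of unity $\sum\chi_j^2=1$, with $\chi_0=0$ near $\partial D$ and every other $\chi_j$ supported in a boundary chart. Multiplication by $\chi_j$ preserves $\mathcal D(A)$, and $[X,Y]=\sum[\chi_jX,\chi_jY]$. The term with $j=0$ vanishes. So we may suppose that $X$ and $Y$ are supported in one chart.

Flatten the boundary by an orientation preserving $C^2$ map and pull back $X,Y$ as $1$-forms. This preserves $H(\mathrm{curl})$ and $[X,Y]=\int d(X\wedge Y)$. The domain becomes $\{y_3>0\}$, and the boundary condition becomes $\nu\times Y=Lz$ with $z=X_{\tan}\in H^{-1/2}(\R^2)^2$. Here $L=\lambda\sqrt{\det g}\,g^{-1}$, where $g$ is the matrix of the surface metric. After a cutoff away from the supports, $L$ is a symmetric nonnegative matrix of class $C^1_c(\R^2)$.

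Let $M_\delta$ be convolution in $(y_1,y_2)$ with an even mollifier. It commutes with the curl and the traces, and tends strongly to the identity in $H(\mathrm{curl})$ as $\delta\to0$. The first two components of $M_\delta X$ and $M_\delta Y$ lie in $H^1$, since their $y_3$-derivatives are expressed by the curl and tangential derivatives. We may thus integrate by parts:
\[
[M_\delta X,M_\delta Y]=\langle M_\delta z,M_\delta Lz\rangle\ge\langle M_\delta z,K_\delta z\rangle,\qquad K_\delta=M_\delta L-LM_\delta.
\]
By Friedrichs' lemma \cite{F}, the operators $K_\delta:L^2\to H^1$ are uniformly bounded and tend strongly to $0$. By duality they are uniformly bounded from $H^{-1}$ to $L^2$, and by interpolation from $H^{-1/2}$ to $H^{1/2}$. As $L^2$ is dense in $H^{-1/2}$, we get $K_\delta z\to0$ in $H^{1/2}$. Since $M_\delta z$ stays bounded in $H^{-1/2}$, the limit gives $[X,Y]\ge0$.

\medskip
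\noindent{\it Surjectivity.} Let $\mathcal V$ be the closure of $\{(\Phi,\sqrt\lambda\,\Phi_{\tan}):\Phi\in C^1_c(\R^3)^3\}$ in $\Hc\times L^2(\partial D)^3$. By continuity of the trace, every $(X,z)\in\mathcal V$ satisfies $\sqrt\lambda\,z=\lambda X_{\tan}$. Given $P,G\in L^2(\Omega)^3$, the Riesz theorem provides $(X,z)\in\mathcal V$ such that, for all $\Phi$ as above,
\[
\int_\Omega\bigl((X-P)\cdot\Phi+(\rot X-G)\cdot\rot\Phi\bigr)dx+\langle\sqrt\lambda\,z,\Phi_{\tan}\rangle=0.
\]
Put $Y=G-\rot X$. Test fields supported in $\Omega$ give $\rot Y=X-P$. Then \eqref{green} gives $\nu\times Y=\sqrt\lambda\,z=\lambda X_{\tan}$. Thus $(X,Y)\in\mathcal D(A)$ and $(1-A)(X,Y)=(P,G)$. \qed

\begin{thebibliography}{99}

\bibitem{F} K. O. Friedrichs, The identity of weak and strong extensions of differential operators, Trans. Amer. Math. Soc. {\bf 55} (1944), 132--151.

\bibitem{IS} M. Ikehata, The enclosure method for inverse obstacle scattering problems with dynamical data over a finite time interval: II. Obstacles with a dissipative boundary or finite refractive index and back-scattering data, Inverse Problems {\bf 28} (2012), 045010.

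\bibitem{IP} M. Ikehata, The enclosure method for inverse obstacle scattering using a single electromagnetic wave in time domain, arXiv:1401.0083.

\bibitem{IL} M. Ikehata, On finding an obstacle with the Leontovich boundary condition via the time domain enclosure method, arXiv:1510.08209.

\bibitem{IA} M. Ikehata, On finding the surface admittance of an obstacle via the time domain enclosure method, arXiv:1706.02455.

\bibitem{IT} M. Ikehata, On finding a penetrable obstacle using a single electromagnetic wave in the time domain, arXiv:2011.07477.

\bibitem{LP} P. D. Lax and R. S. Phillips, Local boundary conditions for dissipative symmetric linear differential operators, Comm. Pure Appl. Math. {\bf 13} (1960), 427--455.

\bibitem{M} P. Monk, Finite Element Methods for Maxwell's Equations, Oxford University Press, 2003.

\bibitem{PS} W. Prager and J. L. Synge, Approximations in elasticity based on the concept of function space, Quart. Appl. Math. {\bf 5} (1947), 241--269.

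\bibitem{R} J. Rauch, Symmetric positive systems with boundary characteristic of constant multiplicity, Trans. Amer. Math. Soc. {\bf 291} (1985), 167--187.

\bibitem{Y} K. Yosida, Functional Analysis, sixth edition, Springer, 1980.

\end{thebibliography}

\end{document}
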